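\documentclass[12pt,a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Leb}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\hess}{Hess}

\title{Convexity and dimension-free ratio estimates for Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Steklov eigenvalues of every bounded convex domain in $\R^n$ satisfy $\sigma_{j+m}\le Cm^2\sigma_j$ for all $j,m\ge1$, where $C$ is an absolute constant. This contains a Payne--P\'olya--Weinberger type inequality for consecutive eigenvalues and a bound of optimal order for $\sigma_k/\sigma_1$, both independent of the dimension. We also obtain a higher order Buser type estimate in terms of the Cheeger constant of the boundary.
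\end{abstract}

\section{Introduction}

Bounds for ratios of eigenvalues that involve no geometric data have been studied for Dirichlet problems (see, e.g., \cite{ppw,thompson}), for closed manifolds (see, e.g., \cite{fs,liu}), and for Neumann problems on convex domains (see, e.g., \cite{funano,tz}). For the Steklov problem, which is surveyed in \cite{cggs}, less is known. Xiong \cite{xiong} and Brisson, Colbois and Gittins \cite{bcg} found optimal ratio bounds for rotationally symmetric metrics, where the variables separate. For domains without symmetry there are upper bounds for the individual eigenvalues, in terms of the isoperimetric ratio \cite{ceg}, the boundary Laplacian and the curvature of the boundary \cite{ps}, or the volume and the diameter \cite{abhn}. Their constants depend on the dimension.

The question addressed here is whether convexity alone controls the ratios of Steklov eigenvalues, uniformly in the dimension and in the index. We show that it does. We know of no earlier dimension-free bound for general convex domains, even for $\sigma_2/\sigma_1$.

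To state the results, let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain with boundary $\Sigma$ and outer unit normal $\nu$. Its \emph{Steklov eigenvalues} $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the numbers $\sigma$, repeated according to multiplicity, for which some nonzero harmonic function on $\Omega$ satisfies $\partial_\nu u=\sigma u$ on $\Sigma$. We write $|A|$ for the surface area of a set $A\subseteq\Sigma$.

The inequality of Payne, P\'olya and Weinberger \cite{ppw,thompson} bounds the ratio of two consecutive Dirichlet eigenvalues by $1+4/n$. For the nonzero Laplace eigenvalues of a closed manifold with nonnegative Ricci curvature, Funano and Shioya \cite{fs} proved that $\lambda_k/\lambda_1$ is bounded in terms of $k$ alone, and Liu \cite{liu} obtained the optimal order $k^2$. Our main result gives Steklov analogues of both statements.

\begin{thm}[Steklov ratio estimate]\label{thm:main}
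There is an absolute constant $C$ such that, for every $n\ge2$ and every bounded convex domain $\Omega\subset\R^n$,
\begin{equation}\label{eq:main}
\sigma_{j+m}\le C\,m^2\,\sigma_j\qquad\text{for all integers } j,m\ge1 .
\end{equation}
\end{thm}

\begin{cor}\label{cor:ppw}
With the same constant, we have for every $k\ge1$
\begin{equation}\label{eq:ppw}
\sigma_{k+1}\le C\sigma_k\qquad\text{and}\qquad\sigma_k\le Ck^2\sigma_1 .
\end{equation}
\end{cor}

\begin{proof}
Take $(j,m)=(k,1)$ for the first inequality, which also shows that $C\ge1$. For the second, take $(j,m)=(1,k-1)$ if $k\ge2$.
\end{proof}

The order $k^2$ is optimal in each dimension (Example \ref{ex:rod}). The hypotheses that suffice for the Laplacian do not suffice here: both inequalities in \eqref{eq:ppw} fail for flat manifolds with totally geodesic boundary (Remark \ref{rmk:cylinder}). Our constant $C$ is explicit but very large. We do not determine its best value, which is at least $4$, nor whether $m^2$ can be replaced by $(1+m/j)^2$ in \eqref{eq:main}.

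Jammes \cite{jammes} proved a Cheeger type lower bound for $\sigma_1$. Our method gives an upper bound of Buser type for all eigenvalues. Let $h(\Sigma)$ denote the Cheeger constant of the closed manifold $\Sigma$; see \eqref{eq:cheeger}.

\begin{thm}[Steklov Buser inequality]\label{thm:buser}
There is an absolute constant $C$ such that, for every $n\ge2$, every bounded convex domain $\Omega\subset\R^n$ with smooth boundary, and every $k\ge1$,
\begin{equation}\label{eq:buser}
\sigma_k\le C\,k^2\,h(\Sigma)^2\,\frac{\vol(\Omega)}{|\Sigma|}.
\end{equation}
\end{thm}

The proof of Theorem \ref{thm:main} runs as follows. A Robin ground state energy attaches a length scale to $\sigma_j$. By Bochner's formula, the eigenfunctions up to $\sigma_j$ are close on $\Sigma$ to functions that vary slowly at this scale. Hence they have little mass on thin level strips of a suitable distance function on $\Sigma$. From the Robin ground state we then construct $m$ test functions that have a fixed proportion of their mass on such strips, and are therefore quantitatively independent of the eigenfunctions. The argument draws on both classical proofs of Buser's inequality: the semigroup method of Ledoux \cite{ledoux} is used in $\Omega$, and the comparison geometry of Gromov \cite{gromov} and Buser \cite{buser} is used on $\Sigma$.

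Section \ref{sec:prelim} collects the analytic background. Section \ref{sec:boundary} treats the geometry of the boundary, and Section \ref{sec:hardy} the Robin ground state. Theorems \ref{thm:main} and \ref{thm:buser} are proved in Sections \ref{sec:ppw} and \ref{sec:buser}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Steklov and Robin eigenvalues}

Each $\sigma_k$ is continuous under Hausdorff convergence of bounded convex domains to a bounded convex domain (see \cite{bogosel,abhn}). It therefore suffices to prove Theorem \ref{thm:main} when $\Sigma$ is smooth, and we assume this in all proofs below. Put
\[
\En(f)=\int_\Omega|\nabla f|^2,\qquad \|f\|_\Omega^2=\int_\Omega f^2,\qquad \|f\|_X^2=\int_X f^2\quad(X\subseteq\Sigma).
\]
By the min-max principle, $\sigma_k\le\sigma$ as soon as $\En(f)\le\sigma\|f\|_\Sigma^2$ on a subspace of $H^1(\Omega)$ whose traces form a space of dimension $k+1$.

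We use the sign convention $\Delta=-\operatorname{div}\nabla$. For $\beta>0$, let $-E(\beta)$ be the lowest eigenvalue of the Robin form $\En(f)-\beta\|f\|_\Sigma^2$ in $L^2(\Omega)$. Testing with a constant shows that $E(\beta)>0$. By definition,
\begin{equation}\label{eq:trace}
\beta\|f\|_\Sigma^2\le\En(f)+E(\beta)\|f\|_\Omega^2\qquad\text{for all } f\in H^1(\Omega).
\end{equation}
Equality holds for the \emph{Robin ground state} $\phi$. This function is smooth and positive on $\overline\Omega$ and satisfies
\begin{equation}\label{eq:robin}
\Delta\phi=-E(\beta)\phi\ \text{ in }\Omega,\qquad\partial_\nu\phi=\beta\phi\ \text{ on }\Sigma .
\end{equation}

\begin{ex}\label{ex:rod}
Consider the rod $\Omega_a=(0,\pi)\times aB^{n-1}$, where $B^{n-1}$ is the unit ball. The number of Steklov eigenvalues below $\beta$ equals the number of negative eigenvalues of the Robin form, and the Robin eigenvalues of a product are the sums of those of its factors. Take $\beta=at$ with $t>0$ fixed, and let $a\to0$. The eigenvalues of the interval tend to $k^2$, $k\ge0$. The lowest eigenvalue of $aB^{n-1}$ tends to $-(n-1)t$, and its other eigenvalues tend to $+\infty$. Hence
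\[
\frac{\sigma_k(\Omega_a)}{a}\to\frac{k^2}{n-1},\qquad\text{and so}\qquad\frac{\sigma_k(\Omega_a)}{\sigma_1(\Omega_a)}\to k^2 .
\]
\end{ex}

\begin{rmk}\label{rmk:cylinder}
On the flat cylinder $(\R/2\pi\Z)\times[0,L]$ with $L$ large, separation of variables gives $\sigma_1=2/L$ and $\sigma_2=\tanh(L/2)$. Thus nonnegative curvature and convexity of the boundary do not bound $\sigma_2/\sigma_1$.
\end{rmk}

\subsection{The Neumann heat semigroup}

Let $P_t=e^{-t\Delta}$ be the heat semigroup on $\Omega$ with Neumann boundary condition. The following consequences of Bochner's formula are standard (cf.\ \cite{ledoux}).

\begin{lemma}\label{lem:bochner}
(i) If $u\in C^\infty(\overline\Omega)$ and $\partial_\nu u=0$, then $\int_\Omega|\hess u|^2\le\|\Delta u\|_\Omega^2$.

(ii) If $f\colon\overline\Omega\to[0,1]$ is continuous and $t>0$, then
\[
|P_tf(x)-P_tf(y)|\le\frac{|x-y|}{\sqrt{8t}}\qquad\text{for all }x,y\in\overline\Omega .
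\]
\end{lemma}

\begin{proof}
Bochner's formula reads $-\frac12\Delta|\nabla u|^2=|\hess u|^2-\langle\nabla u,\nabla\Delta u\rangle$. If $\partial_\nu u=0$, then $\partial_\nu|\nabla u|^2=-2\,\mathrm{II}(\nabla u,\nabla u)\le0$, where $\mathrm{II}$ is the second fundamental form. Integration gives (i).

The same two facts and the maximum principle give $|\nabla P_tf|^2\le P_t|\nabla f|^2$ for smooth $f$ with $\partial_\nu f=0$. Consequently
\[
P_t(f^2)-(P_tf)^2=2\int_0^tP_s|\nabla P_{t-s}f|^2\,ds\ge2t\,|\nabla P_tf|^2 .
\]
The inequality between the outer terms extends to continuous $f$ by approximation. If $0\le f\le1$, the left side is at most $1/4$. Integrating along the segment $[x,y]$ gives (ii).
\end{proof}

Applied to $\nabla P_1v$, the trace inequality \eqref{eq:trace} now shows that low Steklov eigenfunctions are close to slowly varying functions.

\begin{lemma}\label{lem:smooth}
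Let $\varepsilon>0$ and suppose that $E(\beta)=1$. If $v\in H^1(\Omega)$ satisfies $\En(v)\le\varepsilon^2\beta\|v\|_\Sigma^2$, then $F=P_1v$ satisfies
\[
\|v-F\|_\Sigma\le2\varepsilon\|v\|_\Sigma\qquad\text{and}\qquad\|\nabla F\|_\Sigma\le\varepsilon\|v\|_\Sigma .
\]
\end{lemma}

\begin{proof}
For $\mu\ge0$ we have $(\mu+1)(1-e^{-\mu})^2\le2\mu$ and $(\mu^2+\mu)e^{-2\mu}\le\mu$. Expanding $v$ in Neumann eigenfunctions, we get from \eqref{eq:trace} that
\[
\beta\|v-F\|_\Sigma^2\le\En(v-F)+\|v-F\|_\Omega^2\le2\En(v).
\]
Next apply \eqref{eq:trace} to each partial derivative of $F$ and sum. By Lemma \ref{lem:bochner}(i),
\[
\beta\|\nabla F\|_\Sigma^2\le\int_\Omega|\hess F|^2+\En(F)\le\|\Delta F\|_\Omega^2+\En(F)\le\En(v).\qedhere
\]
\end{proof}

\section{Level strips and separated sets on the boundary}\label{sec:boundary}

This section contains the two facts about $\Sigma$ that we need. The hypersurface $\Sigma$ is closed and connected, and by the Gauss equation its Ricci curvature is nonnegative. We write $d_\Sigma$ for its intrinsic distance and $\dist$ for the Euclidean distance. The Cheeger constant is
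\begin{equation}\label{eq:cheeger}
h(\Sigma)=\inf\frac{\Per(D)}{\min\{|D|,|\Sigma\setminus D|\}},
\end{equation}
where $\Per$ is the perimeter in $\Sigma$ and $0<|D|<|\Sigma|$. For a Lipschitz function $\rho\ge0$ on $\Sigma$, put
\[
\Nm(\rho)=\int_\Sigma\big(|\nabla_\Sigma\rho|+\rho\big).
\]
Lebesgue measure on $\R$ is denoted by $\Leb$.

We use the regularity theory of isoperimetric regions in the following form (see \cite{morgan} and \cite{gromov}). Suppose that $D\subset\Sigma$, with $0<|D|<|\Sigma|$, has least perimeter among all sets of its measure. After $D$ is changed on a null set, $\partial D$ is the disjoint union of a smooth embedded hypersurface $S$, whose measure is $\Per(D)$, and a closed set of vanishing $(n-2)$-dimensional Hausdorff measure. Moreover, if $x\notin\partial D$, then every point of $\partial D$ nearest to $x$ lies in $S$. For $n=2$, the set $D$ is an arc and $S$ consists of its endpoints.

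\begin{lemma}\label{lem:strips}
Suppose that $h(\Sigma)<1$. Then there is a function $g\colon\Sigma\to[0,\infty)$, which is $1$-Lipschitz for $d_\Sigma$, such that
\begin{equation}\label{eq:strips}
\int_{g^{-1}(T)}\rho\le3\,\Leb(T)\,\Nm(\rho)
\end{equation}
for all Borel sets $T\subseteq\R$ and all Lipschitz functions $\rho\ge0$ on $\Sigma$.
\end{lemma}

\begin{proof}
By compactness, the functional $\Per(D)-\min\{|D|,|\Sigma\setminus D|\}$ has a minimizer $D$. The minimum is negative because $h(\Sigma)<1$, so $0<|D|<|\Sigma|$. The set $D$ has least perimeter among sets of its measure, so the regularity theory applies. In addition,
\begin{equation}\label{eq:almostmin}
\Per(D)\le\Per(D')+|D\triangle D'|
\end{equation}
for every set $D'$ of finite perimeter. Local normal variations of $S$ in \eqref{eq:almostmin} show that the sum $H$ of its principal curvatures satisfies $|H|\le1$. Define $g=d_\Sigma(\cdot,\partial D)$. By approximation, it suffices to prove \eqref{eq:strips} for smooth $\rho$.

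For almost every $s>0$, the set $B=\{\rho>s\}$ has smooth boundary meeting $S$ in a null subset of $S$. Taking $D'=D\cup B$ in \eqref{eq:almostmin}, we find that the measure of $S\cap B$ is at most $\Per(B)+|B|$. Integration in $s$ and the coarea formula give
\begin{equation}\label{eq:onS}
\int_S\rho\le\Nm(\rho).
\end{equation}

Let $N$ be the unit normal bundle of $S$ in $\Sigma$, which has two vectors over each point. For $\xi\in N$, let $\gamma_\xi$ be the geodesic with initial velocity $\xi$, and put $c(\xi)=\sup\{t:g(\gamma_\xi(t))=t\}$. Let $J_\xi(t)$ be the Jacobian of the normal exponential map. Since nearest points lie in $S$ and cut points form a null set, we have
\begin{equation}\label{eq:polar}
\int_\Sigma\psi=\int_N\int_0^{c(\xi)}\psi(\gamma_\xi(t))J_\xi(t)\,dt\,d\xi
\end{equation}
for all Borel functions $\psi\ge0$.

Here $J_\xi(0)=1$ and $J_\xi'(0)=\pm H\le1$. By the Riccati equation and nonnegativity of the Ricci curvature, $\log J_\xi$ is concave on $[0,c(\xi))$; see Heintze and Karcher \cite{hk}. Hence $J_\xi'\le J_\xi$ on this interval, and for $t<c(\xi)$,
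\[
\rho(\gamma_\xi(t))J_\xi(t)\le\rho(\gamma_\xi(0))+\int_0^{c(\xi)}\big(|\nabla_\Sigma\rho|+\rho\big)(\gamma_\xi(s))\,J_\xi(s)\,ds .
\]
Integrate over $\{\xi:c(\xi)>t\}$. By \eqref{eq:onS} and \eqref{eq:polar}, the result is at most $2\Nm(\rho)+\Nm(\rho)$. A further integration over $t\in T\cap[0,\infty)$ gives \eqref{eq:strips}.
\end{proof}

Level strips of $g$ that are far apart in $\Sigma$ may be close in $\R^n$, for example when they lie on opposite faces of a thin plate. The next lemma shows that this costs at most half of the measure. Its first step is the wedge construction used to approximate shortest paths on convex surfaces (cf.\ Hershberger and Suri \cite{hs}).

\begin{lemma}\label{lem:separate}
Let $\delta>0$, and let $A_1,\dots,A_M\subseteq\Sigma$ be Borel sets with $d_\Sigma(A_i,A_l)\ge6\delta$ for $i\ne l$. Then there are Borel sets $B_i\subseteq A_i$ such that
\[
\dist(B_i,B_l)\ge\delta\quad(i\ne l)\qquad\text{and}\qquad\sum_i|B_i|\ge\frac12\sum_i|A_i| .
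\]
\end{lemma}

\begin{proof}
We first claim that, for $x,y\in\Sigma$,
\begin{equation}\label{eq:wedge}
\langle\nu(x),\nu(y)\rangle\ge-\tfrac12\quad\Longrightarrow\quad d_\Sigma(x,y)\le3|x-y| .
\end{equation}
Let $e$ be the unit vector in the direction of $\nu(x)+\nu(y)$. Its inner product with each of the two normals is at least $1/2$. So the point $z=\frac12(x+y)+|x-y|e$ satisfies $\langle z-x,\nu(x)\rangle\ge0$ and $\langle z-y,\nu(y)\rangle\ge0$. The path $[x,z]\cup[z,y]$ therefore avoids $\Omega$, and its length is at most $3|x-y|$. The nearest point projection onto $\overline\Omega$ is $1$-Lipschitz and maps this path into $\Sigma$. This proves \eqref{eq:wedge}.

Now define
\begin{align*}
A_i^-&=\{x\in A_i:\dist(x,A_l)\ge\delta\text{ for all }l<i\},\\
A_i^+&=\{x\in A_i:\dist(x,A_l)\ge\delta\text{ for all }l>i\}.
\end{align*}
Suppose that some point of $A_i$ lies in neither set. Then there are three points, belonging to three different sets $A_l$, whose mutual Euclidean distances are less than $2\delta$. Among any three unit vectors, two have inner product at least $-1/2$, because the squared length of their sum is nonnegative. By \eqref{eq:wedge}, two of the points are at intrinsic distance less than $6\delta$, a contradiction.

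Thus $A_i=A_i^-\cup A_i^+$ for all $i$. Both families $(A_i^-)_i$ and $(A_i^+)_i$ have mutual Euclidean distances at least $\delta$, and one of them carries at least half of the total measure.
\end{proof}

\section{A Hardy type inequality for the Robin ground state}\label{sec:hardy}

Our test functions will be cut from a single function of the following kind. We fix $K=2^{26}$.

\begin{defin}\label{def:plateau}
Let $\beta>0$. A \emph{$\beta$-plateau} consists of a number $r\in(0,1]$, a Borel set $A\subseteq\Sigma$ with $|A|>0$, and nonnegative Lipschitz functions $f$ on $\overline\Omega$ and $\rho$ on $\Sigma$, both equal to $1$ on $A$, such that
\begin{equation}\label{eq:plateau}
\En(f)+r^{-2}\|f\|_\Omega^2\le K\beta|A|,\qquad\|f\|_\Sigma^2\le K|A|,\qquad r\,\Nm(\rho)\le K|A| .
\end{equation}
\end{defin}

The first inequality allows us to cut $f$ at scale $r$ at a bounded cost. The last one, together with Lemma \ref{lem:strips}, prevents $A$ from concentrating on a strip much thinner than $r$. The difficulty is to have both for the same $r$, and the following inequality is what resolves it. It is in the spirit of Ancona's use of superharmonic functions for Hardy inequalities \cite{ancona}.

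\begin{lemma}[Hardy type inequality]\label{lem:hardy}
Suppose that $E(\beta)=1$, and let $u$ be a positive multiple of the Robin ground state. On $\overline\Omega$ put
\[
d(x)=\min\big\{1,\dist(x,\{u\le1\})\big\},
\]
with $d=1$ if $\{u\le1\}$ is empty. Then
\begin{equation}\label{eq:hardy}
\int_{\{u\ge16\}}\frac1{d^2}\le\frac12\int_{\{8<u<16\}}|\nabla u|^2+\vol\{u\ge16\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:robin}, the function $e^tu$ solves the heat equation and has positive outer normal derivative. The maximum principle gives $P_tu\le e^tu$.

Let $p=\min\{1,(u/8-1)_+\}$. Then $0\le p\le u/16$, and $p=1$ on $\{u\ge16\}$. Fix $x$ with $u(x)\ge16$ and $d(x)<1$, and choose $y\in\overline\Omega$ with $u(y)\le1$ and $|x-y|=d(x)$. For $d(x)^2/2\le t\le d(x)^2$, Lemma \ref{lem:bochner}(ii) yields
\[
P_tp(x)\le P_tp(y)+\frac{d(x)}{\sqrt{8t}}\le\frac e{16}+\frac12\le\frac34 .
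\]
Since $p(x)=1$, integration over this range of $t$ shows that
\[
\frac1{d(x)^2}\le16\int_0^\infty\big(p(x)-P_tp(x)\big)^2\,\frac{dt}{t^2}.
\]
For $\mu\ge0$ we have $\int_0^\infty(1-e^{-t\mu})^2t^{-2}\,dt\le2\mu$. By the spectral theorem, the integral of the right side over $x\in\Omega$ is therefore at most $32\,\En(p)$. This is the first term on the right of \eqref{eq:hardy}. The points with $d(x)=1$ contribute at most the second term.
\end{proof}

\begin{prop}\label{prop:plateau}
If $E(\beta)=1$, then a $\beta$-plateau exists.
\end{prop}

\begin{proof}
We use the following observation twice. If nonnegative numbers satisfy $\sum a_i\le L\sum b_i$ and $0<\sum b_i<\infty$, then $a_i\le Lb_i$ for some $i$ with $b_i>0$.

We first choose a level of $\phi$ by dyadic truncation, as in Maz'ya \cite{mazya}. For $i\in\Z$, let $u_i=2^{-i}\phi$, and let $d_i$ be the corresponding function from Lemma \ref{lem:hardy}. Put
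\[
q_i=\min\{1,(u_i/16-1)_+\},\qquad Y_i=\Sigma\cap\{u_i>1\},\qquad Z_i=\Sigma\cap\{u_i\ge32\}.
\]
By \eqref{eq:hardy},
\[
a_i:=\En(q_i)+\int_{\{q_i>0\}}\frac{q_i^2}{d_i^2}\le\int_{\{8<u_i<32\}}|\nabla u_i|^2+\vol\{u_i\ge16\}.
\]
Each point lies in at most two of the sets $\{8<u_i<32\}$. Summing geometric series and using equality in \eqref{eq:trace}, we obtain
\begin{gather*}
\sum_i4^ia_i\le2\En(\phi)+\|\phi\|_\Omega^2\le2\beta\|\phi\|_\Sigma^2,\\
2^{-12}\|\phi\|_\Sigma^2\le\sum_i4^i|Z_i|\le\sum_i4^i|Y_i|\le2\|\phi\|_\Sigma^2 .
\end{gather*}
Hence there is an index, which we now omit from the notation, such that $|Z|>0$ and
\begin{equation}\label{eq:level}
a/\beta+|Y|\le2^{14}|Z| .
\end{equation}

Next we choose the scale. Let $\chi\colon\R\to[0,1]$ be $4$-Lipschitz, equal to $1$ on $[1/2,1]$, and zero outside $(1/4,2)$. For $r\in\{1,\frac12,\frac14,\dots\}$, put
\[
\rho_r=\chi(d/r),\qquad f_r=q\rho_r,\qquad A_r=Z\cap\{r/2<d\le r\},\qquad U_r=\{r/4<d<2r\}.
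\]
The sets $A_r$ partition $Z$, and $f_r=\rho_r=1$ on $A_r$. The function $\rho_r$ is $(4/r)$-Lipschitz and vanishes outside $U_r$. Each point lies in at most three of the sets $U_r$, and $U_r\cap\Sigma\subseteq Y$. Since $1/r\le2/d$ on $U_r$, we have almost everywhere on $U_r$
\[
|\nabla f_r|^2+r^{-2}f_r^2\le2|\nabla q|^2+33r^{-2}q^2\le132\big(|\nabla q|^2+q^2/d^2\big).
\]
Together with \eqref{eq:level}, this gives
\[
\sum_r\left(\frac{\En(f_r)+r^{-2}\|f_r\|_\Omega^2}{\beta}+|U_r\cap\Sigma|\right)\le396\big(a/\beta+|Y|\big)\le2^{23}\sum_r|A_r| .
\]
Choose $r$ with $|A_r|>0$ for which the summand on the left is at most $2^{23}|A_r|$. Since
\[
\|f_r\|_\Sigma^2\le|U_r\cap\Sigma|\qquad\text{and}\qquad r\,\Nm(\rho_r)\le5\,|U_r\cap\Sigma|,
\]
the data $r$, $A_r$, $f_r$ and $\rho_r|_\Sigma$ satisfy \eqref{eq:plateau}.
\end{proof}

\section{Payne--P\'olya--Weinberger type estimates}\label{sec:ppw}

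We now prove Theorem \ref{thm:main}. The first step is to cut a plateau into test functions.

\begin{prop}\label{prop:split}
Suppose that $h(\Sigma)<1$ and that a $\beta$-plateau exists, and let $g$ be as in Lemma \ref{lem:strips}. Let $m\ge1$ be an integer, let $0<\theta\le1/(24K)$, and put $b=288\,(m/\theta)^2\beta$. Then there are a Borel set $T\subset\R$ with $\Leb(T)\le\theta$ and an $m$-dimensional space $W\subset H^1(\Omega)$, on which the trace is injective, such that $X=g^{-1}(T)$ satisfies
\begin{equation}\label{eq:split}
\En(w)/b+\|w\|_\Sigma^2\le16K\,\|w\|_X^2\qquad\text{for all }w\in W .
\end{equation}
\end{prop}

\begin{proof}
Let $r,A,f,\rho$ be a $\beta$-plateau. Put $\ell=\theta r/m$, $I_i=[i\ell,(i+1)\ell)$, and $A_i=A\cap g^{-1}(I_i)$. Only finitely many $A_i$ are nonempty. By \eqref{eq:strips} and \eqref{eq:plateau},
\begin{equation}\label{eq:small}
|A_i|\le3\ell\,\Nm(\rho)\le\frac{3K\theta}{m}|A|\le\frac{|A|}{8m}.
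\end{equation}

Keep either the even or the odd indices, whichever carry at least half of $|A|$. The remaining sets $A_i$ have mutual intrinsic distances at least $\ell$. Lemma \ref{lem:separate} gives sets $B_i\subseteq A_i$ with mutual Euclidean distances at least $\ell/6$ and $\sum|B_i|\ge|A|/4$. Discard those of measure zero, and define
\[
f_i(x)=f(x)\Big(1-\frac{12}{\ell}\dist(x,B_i)\Big)_+ .
\]
The sets $\{f_i\ne0\}$ are pairwise disjoint, $0\le f_i\le f$, and $f_i=1$ on $B_i$. Moreover, by \eqref{eq:plateau},
\[
\sum_i\En(f_i)\le2\En(f)+288\,\ell^{-2}\|f\|_\Omega^2\le Kb|A| .
\]
It follows that $\sum_i\big(\En(f_i)/b+\|f_i\|_\Sigma^2\big)\le2K|A|$.

Call $i$ \emph{good} if $\En(f_i)/b+\|f_i\|_\Sigma^2\le16K|B_i|$. The sets $B_i$ with $i$ not good have total measure at most $|A|/8$, so the good ones have total measure at least $|A|/8$. By \eqref{eq:small}, there are at least $m$ good indices. Choose exactly $m$ of them, let $W$ be the span of the corresponding $f_i$, and let $T$ be the union of the corresponding $I_i$. Then $\Leb(T)=m\ell\le\theta$. For $w=\sum c_if_i\in W$, disjointness gives
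\[
\En(w)/b+\|w\|_\Sigma^2\le16K\sum_ic_i^2|B_i|\le16K\|w\|_X^2 .
\]
The second inequality also shows that the trace is injective on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
\kappa=4\sqrt K,\qquad\varepsilon=\frac1{12\kappa},\qquad\beta=\frac{\sigma_j}{\varepsilon^2}.
\]
Dilating $\Omega$ by a factor $\tau$ divides all Steklov eigenvalues and $\beta$ by $\tau$, and divides $E(\beta)$ by $\tau^2$. We may therefore assume that $E(\beta)=1$.

Let $V$ be the $(j+1)$-dimensional space spanned by orthonormal Steklov eigenfunctions for $\sigma_0,\dots,\sigma_j$. Every $v\in V$ satisfies $\En(v)\le\varepsilon^2\beta\|v\|_\Sigma^2$, so Lemma \ref{lem:smooth} applies to it. In particular, $F=P_1v$ satisfies
\[
\tfrac12\|v\|_\Sigma\le\|F\|_\Sigma\le2\|v\|_\Sigma .
\]
Since $\dim V\ge2$, there is a nonzero $v\in V$ with $\int_\Sigma F=0$. For this $v$ we have $\|\nabla_\Sigma F\|_\Sigma\le2\varepsilon\|F\|_\Sigma$, so the first positive Laplace eigenvalue of $\Sigma$ is at most $4\varepsilon^2$. Cheeger's inequality $h(\Sigma)^2\le4\lambda_1(\Sigma)$, see \cite{cheeger}, gives $h(\Sigma)\le4\varepsilon<1$.

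By Proposition \ref{prop:plateau}, we can now apply Proposition \ref{prop:split} with $\theta=\varepsilon^2\le1/(24K)$. We obtain a set $X=g^{-1}(T)$ and an $m$-dimensional space $W$ such that
\begin{equation}\label{eq:W}
\|w\|_\Sigma\le\kappa\|w\|_X,\qquad\En(w)\le288\,\kappa^2\varepsilon^{-6}m^2\sigma_j\|w\|_\Sigma^2\qquad(w\in W).
\end{equation}

The functions in $V$, in contrast, have little mass on $X$. For $v\in V$ and $F=P_1v$, apply \eqref{eq:strips} with $\rho=F^2$. With Lemma \ref{lem:smooth} this gives
\[
\|F\|_X^2\le3\varepsilon^2\big(2\|F\|_\Sigma\|\nabla F\|_\Sigma+\|F\|_\Sigma^2\big)\le3\varepsilon^2(4\varepsilon+4)\|v\|_\Sigma^2\le16\varepsilon^2\|v\|_\Sigma^2 .
\]
Therefore
\begin{equation}\label{eq:V}
\|v\|_X\le\|F\|_X+\|v-F\|_\Sigma\le6\varepsilon\|v\|_\Sigma=\frac1{2\kappa}\|v\|_\Sigma .
\end{equation}

Let $v\in V$ and $w\in W$. By \eqref{eq:W} and \eqref{eq:V},
\[
\|w\|_\Sigma\le\kappa\|v+w\|_\Sigma+\tfrac12\|v\|_\Sigma\le\big(\kappa+\tfrac12\big)\|v+w\|_\Sigma+\tfrac12\|w\|_\Sigma .
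\]
Hence $\|w\|_\Sigma\le3\kappa\|v+w\|_\Sigma$ and $\|v\|_\Sigma\le4\kappa\|v+w\|_\Sigma$. In particular, the traces of $V+W$ form a space of dimension $j+m+1$. On this space,
\[
\En(v+w)\le2\En(v)+2\En(w)\le\big(32\kappa^2+5184\,\kappa^4\varepsilon^{-6}m^2\big)\,\sigma_j\,\|v+w\|_\Sigma^2 .
\]
The min-max principle gives \eqref{eq:main} with $C=32\kappa^2+5184\,\kappa^4\varepsilon^{-6}$.
\end{proof}

\section{Buser type estimates}\label{sec:buser}

Theorem \ref{thm:buser} follows by cutting the constant function instead of the Robin ground state. The rods of Example \ref{ex:rod} show that the estimate has the right form.

\begin{ex}[The rod revisited]
For $\Omega_a=(0,\pi)\times aB^{n-1}$ we have $\vol(\Omega_a)/|\Sigma|\le a/(n-1)$, and cutting $\Sigma$ in the middle shows that $h(\Sigma)\le2/\pi$. By Example \ref{ex:rod},
\[
\liminf_{a\to0}\frac{\sigma_k(\Omega_a)\,|\Sigma|}{h(\Sigma)^2\vol(\Omega_a)}\ge\frac{\pi^2k^2}{4}.
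\]
The same holds after a sufficiently small rounding of the edges. Thus \eqref{eq:buser} is optimal up to the value of $C$, for every $n$ and every $k$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:buser}]
Both sides of \eqref{eq:buser} scale as an inverse length, so we may assume that $h(\Sigma)=1/2$. Let $\beta=\vol(\Omega)/|\Sigma|$. Then $r=1$, $A=\Sigma$, $f=1$ and $\rho=1$ form a $\beta$-plateau. Apply Proposition \ref{prop:split} with $m=k+1$ and $\theta=1/(24K)$. By \eqref{eq:split} and the min-max principle,
\[
\sigma_k\le16K\cdot288\,(24K)^2\,(k+1)^2\,\frac{\vol(\Omega)}{|\Sigma|}.
\]
Since $(k+1)^2\le4k^2=16k^2h(\Sigma)^2$, this proves \eqref{eq:buser}.
\end{proof}

\end{document}
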